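\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Clustering of large deviations in long memory moving averages:\\ the exact condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Samorodnitsky proved that the scaled length of a cluster of large deviation events in a long memory moving average converges to a hitting time of a fractional Brownian motion with drift. Their noise has all exponential moments, a smooth density, and a number of Gaussian moments. We determine when this limit theorem is true, for an arbitrary centred noise $Z$ with finite variance and regularly varying coefficients. It holds below an explicit critical level and fails above it. For positive coefficients $a_n\sim n^{-\alpha}$ it holds at all levels if and only if $E\exp(tZ_+^{2-1/\alpha})<\infty$ for all $t>0$. Above the critical level, for Weibull and lognormal type noise, we find the correct scaling and an exponential limit law.

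\medskip\noindent
\emph{AMS subject classification:} 60F10.\\
\emph{Keywords:} large deviations, clustering, moving average, long memory, stretched exponential tails.
\end{abstract}

\section{Introduction}\label{sec:intro}

The object of this paper is the stationary process
\begin{equation}\label{e:MA}
X_n=\sum_{i=0}^\infty a_iZ_{n-i},\quad n\in\bbz,
\end{equation}
driven by i.i.d.\ copies $(Z_n)$ of a random variable $Z$ with law $F_Z$ such that
\begin{equation}\label{e:noise}
EZ=0,\qquad EZ^2=1 .
\end{equation}
Its memory is long, in the sense that
\begin{equation}\label{e:coef}
(a_n)\text{ is eventually positive and regularly varying with exponent }-\alpha\in(-1,-1/2).
\end{equation}
Write $S_n(j)=X_j+\dots+X_{j+n-1}$. For a level $\vep>0$ the events
\[
E_j(n,\vep)=\{S_n(j)\ge n\vep\},\quad j\in\bbz,
\]
are rare when $n$ is large, but they come in runs. The length of the run started by $E_0(n,\vep)$ is
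\begin{equation}\label{e:In}
I_n(\vep)=\inf\{j\ge1:\ S_n(j)<n\vep\},
\end{equation}
and we ask for its conditional law given $E_0(n,\vep)$.

Clusters of this kind were described for summable coefficients in \cite{CS24}, and for long memory in \cite{CS23}. The main theorem of the latter paper says that, given $E_0(n,\vep)$, the variable $n^{-\beta}I_n(\vep)$, where
\[
\beta=\frac{4-4\alpha}{3-2\alpha},
\]
converges weakly to a hitting time of a fractional Brownian motion with drift. Four assumptions are made there. The coefficients are eventually monotone, with $a_n\sim n^{-\alpha}$. The noise has all exponential moments. The tilted characteristic functions of the noise satisfy an integrability condition, which forces a twice differentiable density. Finally, the first $[(1+2\alpha)/(2-2\alpha)]$ moments of the noise are those of a normal law. At the other end of the scale of tails, \cite{WS25,WS26} treat regularly varying noise, for which a single large noise value produces a cluster of length of order $n$.

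We show that none of the four assumptions is needed, and we find the condition that replaces them. Assuming only \eqref{e:noise} and \eqref{e:coef}, we compute a critical level $\vep_c\in[0,\infty]$ such that the fractional Brownian limit theorem holds for $\vep<\vep_c$ and fails for $\vep>\vep_c$. Neither direction requires any regularity of the noise, which may be lattice valued or have an oscillating tail. We also find what happens above $\vep_c$ for tails of Weibull or lognormal type. The limit is then exponential, and the cluster becomes \emph{shorter}, by a power of $n$, when a positive critical level is crossed.

Several ingredients come from earlier work. Exponential tilting is combined with the Berry--Esseen bound in \cite{CS23} to identify the overshoot, and we do the same. The limiting process appears in the theory of Gaussian extremes of \cite{Pickands}. The competition between a Gaussian deviation and one large summand goes back, for i.i.d.\ sums, to \cite{Nagaev}. The variational problem behind $\vep_c$ is the one in \cite{BKLP}; see also \cite{EL} for a necessary and sufficient condition for moderate deviations, and \cite{GRR} for weighted sums. Irregular tails are handled along a subsequence of records, in the spirit of P\'olya peaks and of \cite{FK}.

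Two further points drive the proofs. An exact cancellation, due to shift invariance, gives the drift of the conditioned sums without any matching of moments. In the opposite direction, reversing time shows that a large noise value forces a nondegenerate limit to have an at least exponential tail, which the fractional Brownian hitting time does not have.

Section \ref{sec:main} states the results and then proves them through a series of lemmas. The standard tools used along the way are listed in Section \ref{sec:facts}.

\section{The assumptions and the main results}\label{sec:main}

Conditions \eqref{e:noise} and \eqref{e:coef} are in force throughout. The unit variance is a normalization: for a noise with variance $\sigma_Z^2$, divide both $Z$ and $\vep$ by $\sigma_Z$. We write $E_0=E_0(n,\vep)$ and $S_n=S_n(0)$, and set
\[
A_j=\sum_{i=0}^ja_i,\qquad A_-=\max_{j\ge0}\max(-A_j,0),\qquad \sigma_n^2=\Var(S_n),\qquad v_n=n^2/\sigma_n^2,
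\]
with $a_j=A_j=0$ for $j<0$. The sequence $\sigma_n$ is regularly varying with exponent $H=3/2-\alpha$. Let $m_n=m_n(\vep)$ be integers such that
\begin{equation}\label{e:mn}
\sigma_{m_n}\sim\sigma_n^2/(n\vep).
\end{equation}
They are regularly varying with exponent $\beta=2-1/H<H$, so that $1\ll m_n\ll\sigma_n\ll n$. Let $B_H$ be a two-sided standard fractional Brownian motion with Hurst index $H$, let $T_0$ be an independent standard exponential variable, and put
\begin{equation}\label{e:tau}
\tau=\inf\bigl\{t\ge0:\ T_0+\sqrt2B_H(t)-t^{2H}\le0\bigr\}.
\end{equation}

The noise enters the critical level through two numbers in $[0,\infty]$,
\begin{equation}\label{e:ell}
\ell_+=\liminf_{n\to\infty}\frac{-\log P(A_nZ>n)}{v_n},\qquad
\ell_-=\liminf_{n\to\infty}\frac{-\log P(-A_-Z>n)}{v_n}.
\end{equation}
Note that $\ell_-=\infty$ if no $A_j$ is negative. With $\gamma_+=2-1/\alpha$ and $\gamma_-=2\alpha-1$, define
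\begin{equation}\label{e:ec}
J(u)=\min_\pm\ell_\pm u^{\gamma_\pm},\qquad
\vep_c=\inf_{u>0}\Bigl(\frac u2+\frac{J(u)}u\Bigr)
=\min_\pm\frac{2-\gamma_\pm}{2-2\gamma_\pm}\bigl((2-2\gamma_\pm)\ell_\pm\bigr)^{1/(2-\gamma_\pm)}.
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{e:noise} and \eqref{e:coef}. For every $\vep>0$ the following statements about $n\to\infty$ are equivalent.
\begin{enumerate}
\item[(i)] $P\bigl(I_n(\vep)/m_n\in\cdot\,\big|\,E_0\bigr)\Rightarrow P(\tau\in\cdot)$.
\item[(ii)] Conditionally on $E_0$, in the Skorohod space $D(\bbr)$,
\[
\Bigl(\frac{n\vep}{\sigma_n^2}\bigl(S_n([m_nt])-n\vep\bigr),\,t\in\bbr\Bigr)\Rightarrow\bigl(T_0+\sqrt2B_H(t)-|t|^{2H},\,t\in\bbr\bigr).
\]
\item[(iii)] $P\bigl(\sup_i(A_i-A_{i-n})Z_{n-1-i}>\delta n\,\big|\,E_0\bigr)\to0$ for every $\delta>0$.
\end{enumerate}
These statements hold if $\vep<\vep_c$ and fail if $\vep>\vep_c$.
\end{theorem}

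Suppose that $a_n\sim n^{-\alpha}$, and let $C_\alpha=\mathrm B(1-\alpha,2\alpha-1)/((1-\alpha)(3-2\alpha))$. Then $m_n\sim(C_\alpha/\vep^2)^{1/(2H)}n^\beta$. By self-similarity, $\tau_\vep=(C_\alpha/\vep^2)^{1/(2H)}\tau$ has the limit law of \cite{CS23} with $\sigma_Z=1$. Moreover, $n/A_n$ and $v_n$ are asymptotic to multiples of $n^\alpha$ and $n^{2\alpha-1}$. The theorem therefore has the following consequence.

\begin{corollary}\label{c:power}
Assume \eqref{e:noise} and $a_n\sim n^{-\alpha}$, $1/2<\alpha<1$. The convergence
\[
P\bigl(n^{-\beta}I_n(\vep)\in\cdot\,\big|\,E_0\bigr)\Rightarrow P(\tau_\vep\in\cdot)
\]
holds for all $\vep>0$ if and only if, for all $t>0$,
\[
E\exp\bigl(tZ_+^{2-1/\alpha}\bigr)<\infty\quad\text{and, if some $A_j$ is negative,}\quad E\exp\bigl(tZ_-^{2\alpha-1}\bigr)<\infty .
\]
It holds for some $\vep>0$ if and only if this condition holds for some $t>0$.
\end{corollary}

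To identify a limit above $\vep_c$ we need some regularity. We assume that
\begin{equation}\label{e:weib}
P(Z>x)\sim e^{-h(x)},\qquad h'\text{ is regularly varying with exponent }\gamma-1,\qquad xh'(x)\to\infty,
\end{equation}
for a continuously differentiable $h$ and some $0\le\gamma<1$. This covers stretched exponential and lognormal tails.

\begin{theorem}\label{t:above}
In addition to \eqref{e:noise} and \eqref{e:coef}, assume \eqref{e:weib}, that $A_j>0$ for all $j\ge0$, and that the lower limit defining $\ell_+$ is a limit (which is automatic if $\gamma\ne\gamma_+$). For $\vep>\vep_c$ let $u_\vep\in(0,\vep]$ be the unique minimizer of $\ell_+u^{\gamma_+}+(\vep-u)^2/2$ over $u\ge0$, and let $z_n=u_\vep n/A_n$. Then
\[
P\Bigl(\frac{(1-\alpha)z_nh'(z_n)}{n}\,I_n(\vep)\in\cdot\,\Big|\,E_0\Bigr)\Rightarrow P(T_0\in\cdot).
\]
\end{theorem}

\begin{remark}
For positive coefficients $a_n\sim n^{-\alpha}$ and $P(Z>x)\sim e^{-x^\gamma}$, $0<\gamma<1$, the two theorems give the following picture.
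\[
\begin{array}{l|c|c}
 &\text{order of }I_n(\vep)&\text{limit law}\\ \hline
\gamma>2-1/\alpha& n^\beta&\tau_\vep\\
\gamma=2-1/\alpha,\ \vep<\vep_c& n^\beta&\tau_\vep\\
\gamma=2-1/\alpha,\ \vep>\vep_c& n^{2-2\alpha}&\text{exponential}\\
\gamma<2-1/\alpha& n^{1-\alpha\gamma}&\text{exponential}
\end{array}
\]
As the tail gets heavier, the exponent first drops from $\beta$ to $2-2\alpha$ and then increases to $1$. It passes through $\beta$ again at $\gamma=(1-\beta)/\alpha$. So the negative part of Theorem \ref{t:main} cannot be proved by looking at the order of magnitude of $I_n(\vep)$ alone.
\end{remark}

\begin{remark}
At the single level $\vep=\vep_c$ we do not reduce (iii) to a tail condition. The numbers $\ell_\pm$ cannot decide this case: Remark \ref{r:crit} below gives two noises with the same $\ell_\pm$ and opposite answers. Noise with infinite variance is not considered here.
\end{remark}

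We turn to the proofs. The level $\vep$ is fixed, inequalities are meant for large $n$, and $c,C$ denote positive constants that may change from line to line. Put
\[
b_i=b_{n,i}=A_i-A_{i-n},\qquad \bar b_n=\max_i|b_{n,i}|,\qquad Y_i=Z_{n-1-i},\qquad \xi_i=b_iY_i,
\]
so that $S_n(j)=\sum_{i\in\bbz}b_{i+j}Y_i$ and $\sigma_n^2=\sum_ib_i^2$. For $b,x>0$ let
\[
N_n(b)=\#\{i:b_{n,i}>b\},\qquad U(x)=\#\{i:a_i>1/x\},\qquad \nu_n(x)=\sum_iP(\xi_i>x).
\]
The function $U$ is regularly varying with exponent $1/\alpha$, and $U(1/a_n)\sim n$. By Chebyshev's inequality, $\nu_n(x)\le\sigma_n^2/x^2$. The first lemma describes the weights.

\begin{lemma}\label{l:weights}
{\rm(a)} With $f(x)=x_+^{1-\alpha}-(x-1)_+^{1-\alpha}$,
\[
A_n\sim\frac{na_n}{1-\alpha},\qquad \sup_i\Bigl|\frac{b_i}{A_n}-f(i/n)\Bigr|\to0,\qquad \bar b_n\sim A_n,\qquad\sigma_n^2\sim C_\alpha n^3a_n^2,
\]
and $b_i\asymp na_i$ uniformly in $i\ge n/2$. In particular, the negative weights are the finitely many negative $A_j$, and for each $\eta>0$ there is $c>0$ such that $b_i\le(1-c)A_n$ whenever $|i-n|\ge\eta n$.

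{\rm(b)} For $j\ne0$ we have $\max_i|b_{i+j}-b_i|\le2\bar b_{|j|}$ and $\sum_i(b_{i+j}-b_i)^2\le4\sigma_{|j|}^2$. If $1\ll|j|\ll n$, the sum is asymptotic to $2\sigma_{|j|}^2$.

{\rm(c)} There is $\eta_0\in(0,1/4)$ such that, if $0\le j\le\eta_0n$ and $A_j>0$, then
\[
\#\{i<n:\ b_i\ge b_{n+j}\}\ge cA_j/a_n\ge c(j+1).
\]

{\rm(d)} $N_n(b)\asymp U(n/b)$ uniformly in $0<b\le A_n/2$.
\end{lemma}

\begin{proof}
(a) Karamata's theorem gives the first claim, and $A_{[nx]}/A_n\to x^{1-\alpha}$ locally uniformly on $[0,\infty)$. For $i\ge2n$ the weight $b_i$ is a sum of $n$ coefficients comparable to $a_i$. The claims about $b_i$ follow, and so does $\sigma_n^2\sim nA_n^2\int f^2$. The value $\int f^2=(1-\alpha)^2C_\alpha$ is computed in the proof of Lemma 1 of \cite{CS23}.

(b) We may take $j>0$. The two bounds follow from $b_{n,i+j}-b_{n,i}=b_{j,i+j}-b_{j,i+j-n}$. The sum of squares equals $2\sigma_j^2-2\sum_{l\ge n}b_{j,l}b_{j,l-n}$. If $1\ll j\ll n$, then $\sum_{l\ge n}b_{j,l}^2\le Cj^2na_n^2=o(\sigma_j^2)$, and the Cauchy--Schwarz inequality applies.

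(c) If $\eta_0$ is small, then $A_j\ge4(j+1)a_n$ for all $j$ in question. This follows from Potter's bounds for large $j$ and from $a_n\to0$ for bounded $j$. Hence
\[
b_{n+j}\le A_{n-1}+2(j+1)a_n-A_j\le A_{n-1}-A_j/2 .
\]
Since $b_{n-1-l}\ge A_{n-1}-3la_n$ for $0\le l\le n/2$, the count is at least $\min(A_j/(6a_n),n/2)\ge cA_j/a_n$.

(d) By (a), $U(cn/b)-n\le N_n(b)\le U(Cn/b)+n$. For $b\le A_n/2$ both $N_n(b)$ and $U(n/b)$ are at least $cn$, and the claim follows.
\end{proof}

Fix numbers $\rho,\rho'$ with
\[
2\alpha-1<\rho<\rho'<\alpha,\qquad\rho'>1/2,\qquad\text{and put}\quad\kappa=\rho/\rho'\in(\gamma_+,1).
\]
The next lemma compares windows of different lengths. No constant factor is lost in the argument of $\nu_k$, which matters when the tail of $Z$ is irregular.

\begin{lemma}\label{l:compare}
There is $k_0$ such that, for $k_0\le k\le n$ and $x>0$,
\[
\nu_n(x)\le C\,\frac nk\,\nu_k\bigl((k/n)^{1-\rho'}x\bigr).
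\]
\end{lemma}

\begin{proof}
Put $s=k/n$ and $\chi=1-\rho'>1-\alpha$. The negative weights are the same for $n$ and $k$, and the positive weights contribute $E[N_n(x/Z);Z>0]$ to $\nu_n(x)$. So it suffices to prove
\begin{equation}\label{e:Ncomp}
N_n(b)\le Cs^{-1}N_k(s^\chi b),\quad b>0 .
\end{equation}
For fixed $j\ge-1$ the ratio of consecutive terms of the sequence $l\mapsto l^{-\chi}(A_{l+j}-A_j)$ is $1+(1-\alpha-\chi+o(1))/l$. This sequence is therefore eventually decreasing, and so is $l^{-\chi}A_l$.

If $b\le A_n/2$, then $s^\chi b\le A_k/2$. By Lemma \ref{l:weights}(d), Potter's bounds and $\rho'<\alpha$,
\[
N_n(b)\le CU(n/b)\le Cs^{-1}U(s^{\rho'}n/b)\le Cs^{-1}N_k(s^\chi b).
\]

Let $b>A_n/2$ and $N_n^\circ(b)=\#\{i:b_i>b,\ A_{i-n}\le0\}$. We claim that $N_n(b)\le CN_n^\circ(b)$. Take $c_0>0$ with $b_i\le(1-c_0)A_n$ for $i>(1+\eta_0)n$. If $b\le(1-c_0)A_n$, both counts are of order $n$. Otherwise, every index counted by $N_n(b)$ but not by $N_n^\circ(b)$ has the form $n+j$ with $j$ as in Lemma \ref{l:weights}(c), and we apply that statement to the largest such $j$.

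An index counted by $N_n^\circ(b)$ is of one of two kinds. It may be $l-1$ with $cn\le l\le n$. Then $l'=\lceil sl\rceil\le\min(k,l)$ satisfies $b_{k,l'-1}=A_{l'-1}\ge(l'/l)^\chi A_{l-1}>s^\chi b$, and the map $l\mapsto l'$ is at most $(2/s)$-to-one. Or it may be $n+j$ for one of the finitely many $j\ge0$ with $A_j\le0$. Then $b_{k,k+j}\ge s^\chi b_{n,n+j}>s^\chi b$. This proves \eqref{e:Ncomp}.
\end{proof}

The noise may have no exponential moments, so we tilt it by the bounded function
\[
w(x)=\exp(1-|x-1|),
\]
which equals $e^x$ for $x\le1$. For $\lambda\in\bbr$ let
\[
\psi(\lambda)=Ew(\lambda Z),\qquad G_\lambda(dz)=\frac{w(\lambda z)}{\psi(\lambda)}F_Z(dz),\qquad M(\lambda)=\int z\,G_\lambda(dz).
\]

\begin{lemma}\label{l:tilt}
We have $M(0)=0$, and $G_\lambda\le3F_Z$ for small $|\lambda|$. As $\lambda,\lambda'\to0$,
\[
\psi(\lambda)=1+\frac{\lambda^2}2+o(\lambda^2),\qquad M(\lambda')-M(\lambda)=(1+o(1))(\lambda'-\lambda),\qquad \int z^2\,G_\lambda(dz)\to1 .
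\]
Furthermore, $\lambda\int|z|^3G_\lambda(dz)\to0$ as $\lambda\downarrow0$.
\end{lemma}

\begin{proof}
The function $w$ is Lipschitz, $w\le e$, $|x|w(x)$ is bounded, and $|w(x)-1-x|\le Cx^2$. In particular, the quotient $(w(\lambda'Z)-w(\lambda Z))/(\lambda'-\lambda)$ tends to $Z$ and is bounded by $C|Z|$. All the claims follow from \eqref{e:noise} by dominated convergence.
\end{proof}

Both halves of Theorem \ref{t:main} will be derived from a bound of the form
\begin{equation}\label{e:T}
\nu_n(u\vep n)\le Cu^{-2}\exp(-c_*r_nu^\kappa)\quad\text{for }n^{-\rho}\le u\le1,\qquad\text{where } c_*>0,\ \ r_n\to\infty,\ \ r_n\le v_n .
\end{equation}
It may hold only along a subsequence, in which case all limits are taken along that subsequence. Given \eqref{e:T}, put
\[
L=2\vep+32/\vep,\qquad\bar\theta_n=Lr_n/n,
\]
and let $\delta\in(0,\vep)$ be any number so small that $L\vep u\le c_*u^\kappa/2$ for $0<u\le\delta/\vep$. We say that there is a \emph{jump} at $i$ if $\xi_i>\delta n$. Since $\bar\theta_n\bar b_n=O(1/A_n)\to0$, Lemma \ref{l:tilt} applies uniformly to the numbers $\theta b_i$ with $0\le\theta\le\bar\theta_n$.

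For $\cI\subset\bbz$ write
\[
R(j)=\sum_{i\in\cI}b_{i+j}Y_i,\qquad R=R(0),\qquad\Omega_n(y)=\{R\ge y,\ \xi_i\le\delta n\text{ for all }i\in\cI\},
\]
and let $g_n(y)$ be the supremum of $P(\Omega_n(y))$ over all $\cI$.

\begin{lemma}\label{l:chernoff}
Assume \eqref{e:T}. Then
\[
\Delta_n:=\sum_iE\bigl[e^{\bar\theta_n\min(\xi_i,\delta n)};\ \bar\theta_n\xi_i>1\bigr]=o(1/r_n).
\]
Uniformly in $\cI$, $0\le\theta\le\bar\theta_n$ and $y>0$,
\begin{gather}
\prod_{i\in\cI}E\bigl[e^{\theta\xi_i};\xi_i\le\delta n\bigr]\le2\prod_{i\in\cI}\psi(\theta b_i),\label{e:prod}\\
g_n(y)\le\min\Bigl(\sigma_n^2/y^2,\ 2\exp\bigl\{-\theta y+(1+o(1))\theta^2\sigma_n^2/2\bigr\}\Bigr).\label{e:chernoff}
\end{gather}
\end{lemma}

\begin{proof}
Let $1/\bar\theta_n\le x\le\delta n$ and write $x=u\vep n$. Then $u\ge1/(L\vep r_n)\ge n^{-\rho}$. By \eqref{e:T} and the choice of $\delta$, we have $e^{\bar\theta_nx}\nu_n(x)\le Cr_n^2\exp(-cr_n^{1-\kappa})$. Hence
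\[
\Delta_n=e\,\nu_n(1/\bar\theta_n)+\int_{1/\bar\theta_n}^{\delta n}\bar\theta_ne^{\bar\theta_nx}\nu_n(x)\,dx\le Cr_n^3\exp(-cr_n^{1-\kappa}).
\]
The $i$th factor on the left of \eqref{e:prod} exceeds $\psi(\theta b_i)$ by at most the $i$th term of $\Delta_n$, which gives \eqref{e:prod}. Then \eqref{e:chernoff} follows from the Chebyshev and Chernoff bounds.
\end{proof}

The next lemma describes the conditioned sums in the absence of jumps. One index may be left out, and the level may vary, because we will also apply the lemma to what remains after a jump is removed.

\begin{lemma}\label{l:core}
Assume \eqref{e:T}. Let $\cI=\cI_n$ omit at most one integer, let $\sigma_n\ll y_n\le\bar\theta_n\sigma_n^2/2$, and let $1\ll k_n\ll n$ be integers. Put $\zeta_n=y_n/\sigma_n^2$. Then
\begin{equation}\label{e:logP}
\log P(\Omega_n(y_n))\sim-y_n^2/(2\sigma_n^2).
\end{equation}
There are numbers $d_n(j)$ such that, locally uniformly in $t$,
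\begin{equation}\label{e:drift}
d_n([k_nt])=-\zeta_n\sigma_{k_n}^2\bigl(|t|^{2H}+o(1)\bigr)+o(\sigma_{k_n}),
\end{equation}
and such that, conditionally on $\Omega_n(y_n)$, in $\bbr\times D(\bbr)$,
\begin{equation}\label{e:core}
\Bigl(\zeta_n(R-y_n),\ \frac{R([k_n\cdot])-R-d_n([k_n\cdot])}{\sigma_{k_n}}\Bigr)\Rightarrow\bigl(T_0,\sqrt2B_H\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We write $y$ and $k$ for $y_n$ and $k_n$.

\emph{Step 1: change of measure.} The sum $\sum_{i\in\cI}b_iM(\theta b_i)$ is continuous in $\theta$ and equals $(1+o(1))\theta\sigma_n^2$ uniformly on $[0,\bar\theta_n]$. So it equals $y$ for some $\theta\le\bar\theta_n$ with $\theta\sim\zeta_n$. Note that $1\ll\theta\sigma_n\le r_n$. Put $\Pi=\prod_{i\in\cI}\psi(\theta b_i)$ and
\[
\frac{dQ}{dP}=\Pi^{-1}\prod_{i\in\cI}w(\theta\xi_i).
\]
The normalized partial products form an $L^2$-bounded martingale, because $Ew(\lambda Z)^2=1+O(\lambda^2)$. Thus $Q$ is a probability measure under which the $Y_i$, $i\in\cI$, are independent with laws $G_{\theta b_i}$. Their means are $\mu_i=M(\theta b_i)$, their variances tend to $1$ uniformly, and $E_QR=y$.

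On the event $B=\{\theta\xi_i\le1\text{ for all }i\in\cI\}$ there is no jump in $\cI$, and $dQ/dP=e^{\theta R}/\Pi$. We have $Q(B^c)\le3\Delta_n$. Summing over an index $i$ with $1/\theta<\xi_i\le\delta n$, and using the Chernoff bound and \eqref{e:prod}, we also get $P(\Omega_n(y)\setminus B)\le C\Pi e^{-\theta y}\Delta_n$. Put $W=e^{-\theta(R-y)}\one(R\ge y)$. Since $\theta\sigma_n\Delta_n\to0$, we conclude that, uniformly over random variables $|V|\le1$,
\begin{equation}\label{e:change}
E\bigl[V;\Omega_n(y)\bigr]=\Pi e^{-\theta y}\Bigl(E_Q[VW]+o\bigl((\theta\sigma_n)^{-1}\bigr)\Bigr).
\end{equation}

\emph{Step 2: a local estimate.} Let $\cK=\cI\cap(n/4,n/2]$, $R_1=\sum_{i\in\cK}b_i(Y_i-\mu_i)$, $R_2=R-y-R_1$ and $s_n^2=\Var_Q(R_1)$. By Lemma \ref{l:weights}(a), $s_n^2/\sigma_n^2$ has a limit in $(0,1)$. By Lemma \ref{l:tilt},
\[
s_n^{-3}\sum_{i\in\cK}b_i^3E_Q|Y_i-\mu_i|^3=s_n^{-3}\sum_{i\in\cK}b_i^3\,o\bigl((\theta b_i)^{-1}\bigr)=o\bigl((\theta\sigma_n)^{-1}\bigr).
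\]
For $t_0\ge0$ the function $t\mapsto e^{-t}\one(t\ge t_0)$ has total variation at most $2$. By \eqref{e:BE}, when integrating it we may replace $R_1$ by a normal variable, at a cost of $o((\theta\sigma_n)^{-1})$. With $\phi$ the standard normal density, this gives
\begin{equation}\label{e:local}
\theta s_n\,E_Q\bigl[W\one(\theta(R-y)\ge t_0)\,\big|\,Y_i,\,i\notin\cK\bigr]=e^{-t_0}\phi(R_2/s_n)+o(1),
\end{equation}
with a uniform error. The same argument applies to the block $\cI\cap(n/2,3n/4]$, which is disjoint from $\cK$. Therefore
\begin{equation}\label{e:local2}
\theta s_n\,E_Q[W\,|\,Y_i,\,i\in\cK]\le C .
\end{equation}

\emph{Step 3: fluctuations.} Put $d_n(j)=E_Q(R(j)-R)$ and
\[
D(j)=R(j)-R-d_n(j)=\sum_{i\in\cI}(b_{i+j}-b_i)(Y_i-\mu_i)=D_1(j)+D_2(j),
\]
where $D_1$ collects the terms with $i\in\cK$. By Lemma \ref{l:weights}(b), the increments of $D_1$ and $D_2$ over $l$ steps have $Q$-variance at most $C\sigma_l^2$. Potter's bounds give $\sigma_l^2/\sigma_k^2\le C(l/k)^q$ for $l=O(k)$ and any fixed $q\in(1,2H)$. By \eqref{e:kolm}, both $D_1([k\cdot])/\sigma_k$ and $D_2([k\cdot])/\sigma_k$ are tight under $Q$, with continuous limit points.

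For $j=O(k)$ we have $\Var_Q(D_1(j))\le Cnk^2a_n^2=o(\sigma_k^2)$. So the first of these processes tends to zero locally uniformly in $Q$-probability. By Lemma \ref{l:weights}(b),
\[
\sigma_k^{-2}\Var_Q\bigl(D([kt])-D([kt'])\bigr)\to2|t-t'|^{2H}.
\]
By the Cauchy--Schwarz inequality, for $j=O(k)$,
\[
\Cov_Q(R_2,D_2(j))=\sum_{i\in\bbz}b_i(b_{i+j}-b_i)+o(\sigma_n\sigma_k)
=-\frac12\sum_{i\in\bbz}(b_{i+j}-b_i)^2+o(\sigma_n\sigma_k)=o(\sigma_n\sigma_k).
\]
The Lindeberg condition holds because $G_{\theta b_i}\le3F_Z$, $\bar b_n=o(\sigma_n)$ and $\bar b_{|j|}=o(\sigma_k)$. Hence, under $Q$,
\[
\bigl(R_2/s_n,\,D_2([k\cdot])/\sigma_k\bigr)\Rightarrow\bigl(G,\sqrt2B_H\bigr),
\]
where $G$ is a normal variable independent of $B_H$. By \eqref{e:local}, for every bounded continuous functional $\Phi$,
\begin{equation}\label{e:joint}
\theta s_nE_Q\bigl[W\one(\theta(R-y)\ge t_0)\Phi(D_2([k\cdot])/\sigma_k)\bigr]\to e^{-t_0}\,E\phi(G)\,E\Phi(\sqrt2B_H).
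\end{equation}
Taking $t_0=0$ and $\Phi=1$, we obtain from \eqref{e:change} that
\begin{equation}\label{e:POmega}
P(\Omega_n(y))\asymp\Pi e^{-\theta y}/(\theta\sigma_n).
\end{equation}
As $\log\Pi\sim\theta^2\sigma_n^2/2$, this proves \eqref{e:logP}. It also follows from \eqref{e:change} and \eqref{e:joint} that \eqref{e:core} holds with $D_2$ in place of $D$. By \eqref{e:change} and \eqref{e:local2}, the process $D_1([k\cdot])/\sigma_k$ remains negligible given $\Omega_n(y)$. This proves \eqref{e:core}.

\emph{Step 4: the drift.} Let $\Lambda(\lambda)=\int_0^\lambda M(x)\,dx$. By Lemma \ref{l:tilt}, uniformly in $i$ and $j$,
\[
\Lambda(\theta b_{i+j})-\Lambda(\theta b_i)=\theta(b_{i+j}-b_i)M(\theta b_i)+\bigl(\tfrac12+o(1)\bigr)\theta^2(b_{i+j}-b_i)^2 .
\]
The series $\sum_i\Lambda(\theta b_i)$ converges absolutely, so the left-hand side sums over $i\in\bbz$ to exactly zero. Hence
\[
\sum_{i\in\bbz}(b_{i+j}-b_i)M(\theta b_i)=-\bigl(\tfrac12+o(1)\bigr)\theta\sum_{i\in\bbz}(b_{i+j}-b_i)^2 .
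\]
For $j=O(k)$ the sum on the left differs from $d_n(j)$ by at most one term, which is $o(\sigma_k)$. Now \eqref{e:drift} follows from Lemma \ref{l:weights}(b).
\end{proof}

For a constant $K\ge1$ put
\[
y_n^*=\max\bigl(K\sigma_n,\ \bar\theta_n\sigma_n^2/2\bigr).
\]

\begin{lemma}\label{l:rest}
Assume \eqref{e:T}. Let $\cI_n$ omit at most one integer, and let $y_n\le y_n^*$ be any real numbers. The following statements hold conditionally on $\Omega_n(y_n)$.

{\rm(a)} $R=(y_n)_++O_P(\sigma_n)$, and $\max_{|j|\le k_n}|R(j)-R|=o_P(k_n)$ whenever $1\ll k_n\ll n$.

{\rm(b)} Suppose that $m_n(y_n)_+/\sigma_n^2\to\lambda\in[0,\infty]$. If $\lambda>0$, then $(R-y_n)/m_n\Rightarrow T_0/\lambda$. If $\lambda=0$, then the probability that $R$ falls in any given interval of length $O(m_n)$ tends to zero.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $y_n/\sigma_n$ either tends to $\infty$ or is bounded above. In the first case the claims follow from Lemma \ref{l:core}, since $\sigma_{k_n}=o(k_n)$ and $\zeta_n\sigma_{k_n}^2\le Ln\sigma_{k_n}^2/\sigma_n^2=o(k_n)$.

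In the second case $\lambda=0$. Without conditioning, $R/\sigma_n$ is asymptotically standard normal, the probability of a jump tends to zero, and $\max_{|j|\le k_n}|R(j)-R|=O_P(\sigma_{k_n})$ by \eqref{e:kolm}. Thus $P(\Omega_n(y_n))$ is bounded away from zero, and the claims follow because $m_n=o(\sigma_n)$.
\end{proof}

We now count the jumps. Let $\cN$ be their number and, when $\cN=1$, let $\iota$ be the location of the jump. The events $\{\xi_i>\vep n,\ S_n-\xi_i\ge0,\ \xi_l\le\vep n\text{ for }l\ne i\}$ are disjoint subsets of $E_0$. So the central limit theorem gives
\begin{equation}\label{e:lower}
P(E_0)\ge\nu_n(\vep n)/3 .
\end{equation}
In the other direction, $P(\cN\ge k)\le\nu_n(\delta n)^k$, and by independence
\begin{equation}\label{e:kjumps}
P(E_0,\cN=k)\le\sum_{i_1<\dots<i_k}E\Bigl[g_n\Bigl(n\vep-\sum_l\xi_{i_l}\Bigr);\ \min_l\xi_{i_l}>\delta n\Bigr].
\end{equation}
Suppose that $\Theta$ and $\Gamma$ are continuous functions, with $\Gamma=0$ on $(-\infty,0]$, such that
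\[
\limsup r_n^{-1}\log\nu_n(un)\le-\Theta(u),\qquad\limsup r_n^{-1}\log g_n(un)\le-\Gamma(u),\qquad 0<u\le\vep .
\]
Split the range of each $\xi_{i_l}/n$ in \eqref{e:kjumps} into $(\vep,\infty)$ and finitely many short intervals. Using the monotonicity of $g_n$ and letting the mesh tend to zero, we get for each fixed $k\ge0$
\begin{equation}\label{e:rate}
\limsup\frac{\log P(E_0,\cN=k)}{r_n}\le-\min_{u\in[\delta,\vep]^k}\Bigl\{\sum_l\Theta(u_l)+\Gamma\Bigl(\vep-\sum_lu_l\Bigr)\Bigr\}.
\end{equation}

To connect this with $J$, choose regularly varying functions $V_\pm$ with exponents $\gamma_\pm$ such that $V_+(n/A_n)\sim V_-(n)\sim v_n$. Since tails are monotone, the lower limit of $-\log P(Z>x)/V_+(x)$ as $x\to\infty$ does not change if $x$ is restricted to a sequence $x_n\to\infty$ with $x_{n+1}/x_n\to1$. It therefore equals $\ell_+$, and the same reasoning applies to $\ell_-$. By Lemma \ref{l:weights}(a),
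\begin{equation}\label{e:J}
\limsup_{n\to\infty}v_n^{-1}\log\max_iP(\xi_i>un)=-J(u),\quad u>0 .
\end{equation}

\begin{lemma}\label{l:positive}
Suppose that $\vep_c>0$. Then \eqref{e:T} holds along all integers with $r_n=v_n$, and $y_n^*\ge n\vep$. For all small $\delta$:

{\rm(a)} if $\vep<\vep_c$, then $P(\cN=0\,|\,E_0)\to1$;

{\rm(b)} if $\vep=\vep_c$, then $P(\cN\le1\,|\,E_0)\to1$;

{\rm(c)} if $\vep>\vep_c$, then $P(\cN=1\,|\,E_0)\to1$ along a subsequence.
\end{lemma}

\begin{proof}
Both $\ell_\pm$ are positive, so $P(Z>x)\le e^{-cV_+(x)}$ and $P(-A_-Z>x)\le e^{-cV_-(x)}$ for large $x$. In particular, $Z_+$ has all moments. By the Markov and H\"older inequalities, for any $p<1$,
\begin{equation}\label{e:nubound}
\begin{split}
\nu_n(x)&\le\sigma_n^2x^{-2}E\bigl[Z^2;Z>x/\bar b_n\bigr]+CP(-A_-Z>x)\\
&\le C_p\,\sigma_n^2x^{-2}P(Z>x/\bar b_n)^p+CP(-A_-Z>x).
\end{split}
\end{equation}
Since $n^{1-\rho}/\bar b_n\to\infty$ and $\kappa>\gamma_+>\gamma_-$, Potter's bounds yield \eqref{e:T}. Also $y_n^*\ge Ln/2\ge n\vep$.

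By \eqref{e:logP}, $\log P(E_0,\cN=0)\sim-v_n\vep^2/2$. Letting $p\uparrow1$ in \eqref{e:nubound} shows that $\limsup v_n^{-1}\log\nu_n(un)\le-J(u)$. If $J\equiv\infty$, this proves (a), and (b), (c) do not arise. Otherwise \eqref{e:rate} holds with $\Theta=J$ and, by \eqref{e:chernoff}, $\Gamma(u)=u_+^2/2$. Consider
\[
\Psi(u)=J(u)+(\vep-u)_+^2/2,\quad u\ge0 .
\]
This function increases on $[\vep,\infty)$ and has a positive left derivative at $\vep$. On $(0,\vep]$ it satisfies $\Psi(u)-\Psi(0)=u(u/2+J(u)/u-\vep)$. Hence $0$ is its only minimizer if $\vep<\vep_c$, and is a minimizer if $\vep=\vep_c$. If $\vep>\vep_c$, then $\min\Psi=\Psi(u_*)<\Psi(0)$ for some $u_*\in(0,\vep)$.

We claim that $P(E_0)\ge\exp\{-v_n(\min\Psi+o(1))\}$, along all integers if $\vep\le\vep_c$ and along a subsequence if $\vep>\vep_c$. The first case has been shown above. In the second, for every $i$ and with $\cI=\bbz\setminus\{i\}$,
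\begin{equation}\label{e:lower2}
P(E_0)\ge P(\xi_i>u_*n)\,P\bigl(\Omega_n((\vep-u_*)n)\bigr),
\end{equation}
and we apply \eqref{e:J} and \eqref{e:logP}.

The function $J(u)/u$ is strictly decreasing, so $J$ is strictly subadditive. The minimum in \eqref{e:rate} is therefore strictly larger than $\min\Psi$ for every $k\ge2$. The same is true for $k=1$ if $\vep<\vep_c$, and for $k=0$ if $\vep>\vep_c$. Finally, $P(\cN\ge k)\le\nu_n(\delta n)^k=o(P(E_0))$ for a large fixed $k$. The three claims follow.
\end{proof}

When $\vep_c=0$ the right speed is no longer $v_n$, and it may oscillate. We choose a subsequence along which it can be controlled.

\begin{lemma}\label{l:zero}
Let $r_n=-\log\nu_n(\vep n)$.

{\rm(a)} If $\vep_c=0$, then there is a subsequence along which $r_n=o(v_n)$ and \eqref{e:T} holds with $c_*=1$.

{\rm(b)} Along any subsequence with these two properties, $P(\cN=1\,|\,E_0)\to1$ and
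\[
\limsup P\bigl(\cN=1,\ n\vep-\xi_\iota>y_n^*\,\big|\,E_0\bigr)\le C/K,
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
(a) We have $r_n\to\infty$ by Chebyshev's inequality. Since $J\equiv0$, \eqref{e:J} gives $\liminf r_n/v_n=0$. Let $\tilde v_n=n/A_n^2\asymp v_n$. As in the proof of Lemma \ref{l:compare}, the sequence $n^{-\rho}\tilde v_n$ is eventually decreasing. Increase $k_0$ so that this sequence decreases, and $r_n$ is positive, for $n\ge k_0$. Keep those $n$ for which $r_n/\tilde v_n=\min_{k_0\le k\le n}r_k/\tilde v_k$. There are infinitely many of them. Along them $r_n=o(v_n)$ and
\[
r_k\ge r_n(k/n)^\rho,\quad k_0\le k\le n .
\]
Given $n^{-\rho}\le u\le1$, take $k=[nu^{1/\rho'}]\ge n^{1-\kappa}-1$. Then $u\ge(k/n)^{\rho'}$, $n/k\le2u^{-2}$ and $(k/n)^\rho\ge u^\kappa-n^{-\rho}$. By Lemma \ref{l:compare},
\[
\nu_n(u\vep n)\le C\frac nk\,\nu_k(\vep k)\le Cu^{-2}\exp\bigl(-r_nu^\kappa+r_nn^{-\rho}\bigr).
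\]
As $r_nn^{-\rho}\to0$, this is \eqref{e:T} with $c_*=1$.

(b) By \eqref{e:lower}, $P(E_0)\ge e^{-r_n}/3$. In \eqref{e:rate} we may take $\Theta(u)=(u/\vep)^\kappa$ and, by \eqref{e:chernoff} with $\theta=\bar\theta_n$, $\Gamma(u)=Lu_+$. The minimum there is $L\vep>1$ for $k=0$. For $k\ge2$, with $t=\sum_lu_l/\vep$, the expression being minimized is strictly larger than $t^\kappa+(1-t)_+\ge1$. Large $k$ are handled as in the previous proof. Hence $P(\cN=1\,|\,E_0)\to1$.

Let $\theta_0=r_n/(\vep n)$. Since $u^\kappa\ge u$ on $[0,1]$, \eqref{e:T} gives
\[
\nu_n\bigl(\max(\vep n-y,\delta n)\bigr)\le Ce^{-r_n+\theta_0y},\quad y\ge0 .
\]
We have $y_n^*\ge16\theta_0\sigma_n^2$. For $y\ge y_n^*$, the geometric mean of the two bounds in \eqref{e:chernoff}, with $\theta=8\theta_0$, gives $g_n(y)\le2(\sigma_n/y)e^{-2\theta_0y}$. Splitting dyadically, we obtain
\[
P\bigl(E_0,\cN=1,n\vep-\xi_\iota>y_n^*\bigr)\le Ce^{-r_n}\sum_{l\ge0}g_n(2^ly_n^*)\exp\bigl(2^{l+1}\theta_0y_n^*\bigr)\le Ce^{-r_n}\frac{\sigma_n}{y_n^*}\le\frac CKe^{-r_n}.\qedhere
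\]
\end{proof}

Some locations of a single jump are unlikely whatever the noise. For $0<\eta<\eta_0$, call $i$ \emph{exceptional} if either $i\le\eta n$ and $b_i>0$, or $n\le i\le(1+\eta)n$ and $A_{i-n}>0$.

\begin{lemma}\label{l:location}
$\limsup P(\cN=1,\ \iota\text{ is exceptional}\,|\,E_0)\le C\eta^\alpha$, with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Let $\pi_i=P(\cN=1,\iota=i\,|\,E_0)$, and suppose that $0<b_i\le b_{i'}$. If the only jump is at $i$, then $Y_i>\delta n/b_i\ge\delta n/b_{i'}\ge Y_{i'}$. Interchanging $Y_i$ and $Y_{i'}$ moves the only jump to $i'$ and does not decrease $S_n$. Hence $\pi_i\le\pi_{i'}$, and so $\pi_i\le1/\#\{i':b_{i'}\ge b_i\}$. By Lemma \ref{l:weights}(a),(c) and Karamata's theorem, the exceptional indices have total probability at most
\[
C\eta+Ca_n\sum_{j\le\eta n,\ A_j>0}A_j^{-1}\le C\eta^\alpha+o(1).\qedhere
\]
\end{proof}

In the presence of a jump it is convenient to reverse time. Let $I_n^-=\inf\{j\ge1:S_n(-j)<n\vep\}$. By stationarity, $\bigcap_{j=0}^mE_j(n,\vep)$ and $\bigcap_{j=-m}^0E_j(n,\vep)$ are equally likely. Thus
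\begin{equation}\label{e:reverse}
I_n(\vep)\text{ and }I_n^-\text{ have the same conditional law given }E_0 .
\end{equation}
Let $P_{i,x}$ denote the conditional probability given $E_0$, $\cN=1$, $\iota=i$ and $\xi_i=x$. Under it the remaining noise variables are conditioned on $\Omega_n(y)$, with $\cI=\bbz\setminus\{i\}$ and $y=n\vep-x$. In terms of the overshoot $T=S_n-n\vep=R-y$,
\begin{equation}\label{e:back}
S_n(-j)-n\vep=T-\cL(j)+\bigl(R(-j)-R\bigr),\qquad\text{where}\quad\cL(j)=x\,\frac{b_i-b_{i-j}}{b_i}.
\end{equation}
The last lemma shows that a jump is incompatible with the fractional Brownian limit.

\begin{lemma}\label{l:obstruction}
Assume \eqref{e:T}, and suppose that $\limsup P(\cN=1,\ n\vep-\xi_\iota\le y_n^*\,|\,E_0)>0$ for some $K$. Then statement {\rm(i)} of Theorem \ref{t:main} is false.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the probability in the assumption is at least $5q>0$. Choose $\eta$ so that the bound in Lemma \ref{l:location} is smaller than $q$. Choose $K_1>2$ so that $b_i\le\delta A_n/(2\vep)$ for $i>K_1n$. By Lemma \ref{l:weights}(d) and \eqref{e:lower},
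\[
\sum_{i>K_1n}P(\xi_i>\delta n)\le E\bigl[N_n(\delta n/Z);Z>2\vep n/A_n\bigr]\le CE\bigl[N_n(\vep n/Z);Z>0\bigr]\le CP(E_0).
\]
Since $g_n(\sigma_n^2/m_n)\le m_n^2/\sigma_n^2\to0$, it follows that
\[
P\bigl(\cN=1,\ \iota>K_1n,\ n\vep-\xi_\iota>\sigma_n^2/m_n\,\big|\,E_0\bigr)\to0 .
\]
So, with conditional probability at least $3q$, there is a single jump $(i,x)$ that satisfies $y=n\vep-x\le y_n^*$ and is of one of four types:
\begin{enumerate}
\item[1.] $b_i<0$;
\item[2.] $i>\eta n$ and $A_{i-n}\le0$, so that $i\le n+O(1)$;
\item[3.] $(1+\eta)n<i\le K_1n$;
\item[4.] $i>K_1n$ and $y\le\sigma_n^2/m_n$.
\end{enumerate}

Suppose that (i) holds, and choose $0<s<s'$ with $P(s<\tau<s')>1-q$. Let $\mathcal G_n$ be the set of pairs $(i,x)$ as above for which
\begin{equation}\label{e:half}
P_{i,x}\bigl(sm_n<I_n^-\le s'm_n\bigr)\ge1/2 .
\end{equation}
By \eqref{e:reverse} and Markov's inequality, the pairs violating \eqref{e:half} have conditional probability at most $2q$. So $\mathcal G_n$ has conditional probability at least $q$. We will find a constant $C_0$ such that, for every $t\ge s'$,
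\begin{equation}\label{e:exptail}
\liminf_{n}\ \inf_{(i,x)\in\mathcal G_n}P_{i,x}(I_n^->tm_n)\ge\tfrac12e^{-C_0(1+t)} .
\end{equation}
This gives $P(\tau\ge t)\ge(q/2)e^{-C_0(1+t)}$, which contradicts \eqref{e:tautail} because $2H>1$.

Take any sequence $(i,x)=(i_n,x_n)\in\mathcal G_n$. Passing to a further subsequence, we may assume that its type is fixed and that $m_ny_+/\sigma_n^2\to\lambda\in[0,\infty]$. By Lemma \ref{l:rest}(a), the last term in \eqref{e:back} is $o_P(m_n)$ uniformly in $j\le tm_n$. Note also that
\begin{equation}\label{e:incr}
\cL(j)-\cL(j-1)=x\,(a_{i-j+1}-a_{i-j+1-n})/b_i .
\end{equation}

In type 1 the index $i$ is bounded, and $S_n(-i-1)=R(-i-1)\le(\vep-\delta)n+o_P(n)$. So $I_n^-\le i+1$ with probability tending to one, contrary to \eqref{e:half}. In type 3 the increments \eqref{e:incr} are at most $-c$ for $j\le s'm_n$. So, with probability tending to one, $S_n(-j)>n\vep$ for all $sm_n<j\le s'm_n$, again contrary to \eqref{e:half}. The type is therefore 2 or 4.

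In type 4 the increments \eqref{e:incr} are $O(x/n)$ for $j\le tm_n$, because $b_i\asymp na_i$. In type 2 they are positive and of exact order $x/n$, apart from a bounded number of initial ones, which are $O(x/A_n)$. The implied constants do not depend on $t$. In both types $\max_{j\le tm_n}\cL(j)=o(x)$. If $x>2\vep n$ along a subsequence, then $T=x-\vep n+O_P(\sigma_n)\ge x/3$, and hence $I_n^->s'm_n$, with probability tending to one. This is excluded by \eqref{e:half}, so $x\le2\vep n$ eventually. Writing $\cL^*=\max_{0\le j\le sm_n}\cL(j)$, we conclude that
\[
\max_{0\le j\le tm_n}\cL(j)\le\cL^*+C_1tm_n .
\]
In type 2 we have $b_i\ge A_i$, so in addition $\cL^*\ge x(A_i-A_{i-[sm_n]})/b_i\ge c_1m_n$. The constants $c_1,C_1>0$ depend neither on $t$ nor on the chosen sequence.

By \eqref{e:back} and \eqref{e:half}, for every $\omega>0$,
\begin{equation}\label{e:window}
P_{i,x}\bigl(\cL^*-\omega m_n\le T\le\cL^*+(C_1s'+\omega)m_n\bigr)\ge1/2-o(1).
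\end{equation}
By Lemma \ref{l:rest}(b) this rules out $\lambda=0$, so $T/m_n\Rightarrow T_0/\lambda$. In type 4 we have $\lambda\le1$. In type 2, \eqref{e:window} with $\omega=c_1/2$ gives $e^{-\lambda c_1/2}\ge1/2$. In both cases $\lambda\le\lambda_0:=\max(1,2/c_1)$. The distribution function of $T/m_n$ thus converges uniformly to an exponential one. By lack of memory and \eqref{e:window} with $\omega=1$,
\begin{align*}
P_{i,x}(I_n^->tm_n)&\ge P_{i,x}\bigl(T\ge\cL^*+(C_1t+1)m_n\bigr)-o(1)\\
&\ge e^{-\lambda_0(C_1t+2)}P_{i,x}(T\ge\cL^*-m_n)-o(1)\ge\tfrac12e^{-\lambda_0(C_1t+2)}-o(1).
\end{align*}
This proves \eqref{e:exptail}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{t:main}]
On $E_0$ we have $I_n(\vep)/m_n=\inf\{t\ge0:S_n([m_nt])<n\vep\}$. So (ii) implies (i), by the continuity of the hitting time noted in Section \ref{sec:facts}.

Suppose that $\vep>\vep_c$. Apply Lemma \ref{l:positive}(c) if $\vep_c>0$, and Lemma \ref{l:zero} with a large $K$ if $\vep_c=0$. In both cases there is a subsequence along which $P(\cN=1\,|\,E_0)\to1$ and the assumptions of Lemma \ref{l:obstruction} hold. Hence (iii) and (i) fail, and so does (ii).

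Suppose that $\vep\le\vep_c$, so that Lemma \ref{l:positive} applies. If (iii) holds, then conditioning on $E_0$ is asymptotically equivalent to conditioning on $\Omega_n(n\vep)$ with $\cI=\bbz$. Apply Lemma \ref{l:core} with $y_n=n\vep$ and $k_n=m_n$. Since $\zeta_n\sigma_{m_n}\to1$ by \eqref{e:mn}, we obtain (ii), and hence (i). If (iii) fails, then $\limsup P(\cN\ge1\,|\,E_0)>0$ for all small $\delta$. By Lemma \ref{l:positive}(a),(b), this forces $\vep=\vep_c$ and $\limsup P(\cN=1\,|\,E_0)>0$. By Lemma \ref{l:obstruction}, (i) then fails, and so does (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:above}]
Here $\ell_-=\infty$, and $\vep>\vep_c$ forces $\ell_+<\infty$. So $\gamma\le\gamma_+<\kappa$. If $\ell_+=0$, then $u_\vep=\vep$. If $\ell_+>0$, then $\Psi'$ is strictly convex on $(0,\vep)$, so $\Psi$ has at most one local minimum there, and $u_\vep$ is the point $u_*$ in the proof of Lemma \ref{l:positive}. We take $\delta<u_\vep$, and write $R(j)$ for the sums with the index $\iota$ removed.

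We first show that, given $E_0$, we have $\cN=1$ with probability tending to one, and
\begin{equation}\label{e:conc}
\frac{n\vep-R}n\to u_\vep,\qquad\frac\iota n\to1,\qquad\frac1{k_n}\max_{|j|\le k_n}|R(j)-R|\to0
\end{equation}
in probability, whenever $1\ll k_n\ll n$. Fix $\eta>0$, and take $c>0$ such that $b_i\le(1-c)^3A_n$ for $|i-n|\ge\eta n$.

Let $\ell_+>0$. Now \eqref{e:J} is a limit, so the proof of Lemma \ref{l:positive}(c) works along all integers. Restrict the sum in \eqref{e:kjumps}, with $k=1$, to $|\xi_i/n-u_\vep|\ge\eta$. The resulting rate in \eqref{e:rate} is strictly larger than $\min\Psi$, because the minimizer is unique. The same is true if we restrict the sum to $|i-n|\ge\eta n$, since then $\bar b_n$ in \eqref{e:nubound} may be replaced by $(1-c)^3A_n$, which multiplies $J$ by a constant larger than $1$. Hence $\xi_\iota/n\to u_\vep$ and $\iota/n\to1$. The rest of \eqref{e:conc} follows from Lemma \ref{l:rest}(a).

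Let $\ell_+=0$. Then $r_n=-\log\nu_n(\vep n)=o(v_n)$ along all integers. The function $\tilde h(x)=h(x)-2\log x$ satisfies $\tilde h'\sim h'$ and $x\tilde h'(x)/\tilde h(x)\to\gamma$, so $x^{-\kappa}\tilde h(x)$ is eventually decreasing. Put $x_i=\vep n/b_i$ for $i\ge0$, so that $\sum_ix_i^{-2}\le1$. For $n^{-\rho}\le u\le1$ all the numbers $ux_i$ are large, and Jensen's inequality gives
\[
\nu_n(u\vep n)\le\frac2{u^2}\sum_ix_i^{-2}e^{-u^\kappa\tilde h(x_i)}\le\frac2{u^2}\Bigl(\sum_ix_i^{-2}e^{-\tilde h(x_i)}\Bigr)^{u^\kappa}\le\frac4{u^2}e^{-r_nu^\kappa}.
\]
So Lemma \ref{l:zero}(b) applies along all integers. As $y_n^*=o(n)$ and $K$ is arbitrary, Lemma \ref{l:rest}(a) gives the first and third claims in \eqref{e:conc}. In particular, $\xi_\iota>(1-c)\vep n$ with probability tending to one. Since $xh'(x)\to\infty$, we have $P(Z>\lambda x)=o(\lambda^{-2}P(Z>x))$ as $x\to\infty$, uniformly in $\lambda\ge1/(1-c)$. With $x=\vep n/((1-c)A_n)$ this yields
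\[
\sum_{|i-n|\ge\eta n}P\bigl(\xi_i>(1-c)\vep n\bigr)=o\bigl(\sigma_n^2A_n^{-2}P(Z>x)\bigr)=o\bigl(N_n((1-c)A_n)P(Z>x)\bigr)=o(\nu_n(\vep n)).
\]
By \eqref{e:lower}, $\iota/n\to1$. This completes the proof of \eqref{e:conc}.

All $A_j$, $j\ge0$, are positive. So \eqref{e:conc} and Lemma \ref{l:location} show that $\iota<n$ with probability tending to one. Now condition on $E_0$, on $\cN=1$, on $\iota$, and on all $Y_l$ with $l\ne\iota$. Provided that $n\vep-R>\delta n$, the variable $Y_\iota$ then has the law of $Z$ given $Z\ge z$, where $z=(n\vep-R)/b_\iota$. By \eqref{e:conc}, $z/z_n\to1$ in probability. By \eqref{e:weib}, whenever $z\sim z_n$,
\[
P\bigl(Z\ge z+t/h'(z_n)\bigr)\big/P(Z\ge z)\to e^{-t},\quad t\ge0 .
\]
Hence $Y_\iota/z_n\to1$ in probability, and the overshoot $T=b_\iota(Y_\iota-z)$ satisfies $h'(z_n)T/A_n\Rightarrow T_0$.

Put
\[
k_n=\frac{A_n}{a_nz_nh'(z_n)}\sim\frac n{(1-\alpha)z_nh'(z_n)},
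\]
so that $1\ll k_n\ll n$. Uniformly in $1\le j=O(k_n)$ we have $\cL(j)=Y_\iota(A_\iota-A_{\iota-j})=(1+o_P(1))z_na_nj$, and $z_na_n\to(1-\alpha)u_\vep>0$. By \eqref{e:back} and \eqref{e:conc},
\[
\Bigl(\frac{h'(z_n)}{A_n}\bigl(S_n(-[k_nt])-n\vep\bigr),\,t\ge0\Bigr)\Rightarrow(T_0-t,\,t\ge0).
\]
Thus $I_n^-/k_n\Rightarrow T_0$, and the theorem follows from \eqref{e:reverse}.
\end{proof}

\begin{remark}\label{r:crit}
Both behaviours occur at the critical level. Take $a_j=(j+1)^{1-\alpha}-j^{1-\alpha}$. Then $\bar b_n=n^{1-\alpha}$, and $n^{2\alpha-3}\sigma_n^2=\int f^2+O(1/n)$, being a Riemann sum of a unimodal function. Take two noises that are bounded below and satisfy \eqref{e:noise}, with
\[
P(Z>x)=\exp\bigl\{-x^{\gamma_+}(1\pm1/\log x)\bigr\}\quad\text{for large }x .
\]
They share the values of $\ell_\pm$ and of $\vep_c\in(0,\infty)$. Let $\vep=\vep_c$, so that $\min\Psi=\Psi(0)=\Psi(u_*)$ for some $u_*\in(0,\vep)$. By the first line of \eqref{e:nubound}, uniformly in $\delta\le u\le\vep$, both $\log\nu_n(un)$ and $\log P(\xi_{n-1}>un)$ equal
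\[
-v_nJ(u)\Bigl(1\pm\frac{1+o(1)}{\alpha\log n}\Bigr).
\]
The third moment is finite, so $\log\psi(\lambda)=\lambda^2/2+O(|\lambda|^3)$ and $M(\lambda)=\lambda+O(\lambda^2)$. By \eqref{e:POmega}, $\log P(\Omega_n(un))=-v_nu^2/2+o(v_n/\log n)$ for fixed $u\in(0,\vep]$. By \eqref{e:prod}, the same expression bounds $\log g_n(un)$ from above, uniformly in $0\le u\le\vep$.

For the plus sign, \eqref{e:kjumps} with a partition of mesh $1/v_n$ gives $P(E_0,\cN=1)\le e^{-cv_n/\log n}P(E_0,\cN=0)$. For the minus sign, \eqref{e:lower2} gives $P(E_0)\ge e^{cv_n/\log n}P(E_0,\cN=0)$. In view of Lemma \ref{l:positive}(b), statements (i)--(iii) hold for the first noise and fail for the second.
\end{remark}

\section{Some useful facts}\label{sec:facts}

The facts on regular variation used above can be found in Chapter 1 of \cite{BGT}. Let $V$ be regularly varying with exponent $p$. Then $V(\lambda x)/V(x)\to\lambda^p$ locally uniformly in $\lambda>0$. Potter's bounds say that, for each $\eta>0$ and all large $x\le x'$,
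\[
\tfrac12(x'/x)^{p-\eta}\le V(x')/V(x)\le2(x'/x)^{p+\eta}.
\]
Karamata's theorem says that $\sum_{j\le n}V(j)\sim nV(n)/(p+1)$ if $p>-1$, and $\sum_{j>n}V(j)\sim nV(n)/|p+1|$ if $p<-1$. The same holds for integrals, and $xV(x)/\int^xV\to0$ if $p=-1$.

\bigskip

Let $W_1,\dots,W_m$ be independent and centred, with total variance $s^2>0$, and let $G$ be standard normal. The Berry--Esseen inequality (\cite{Petrov}, Chapter V) states that, with a universal constant $C$,
\begin{equation}\label{e:BE}
\sup_x\Bigl|P\Bigl(\sum_iW_i\le x\Bigr)-P(sG\le x)\Bigr|\le Cs^{-3}\sum_iE|W_i|^3 .
\end{equation}

\bigskip

Let $k_n\to\infty$, and let $(W_n(j),\,j\in\bbz)$ be random sequences with $W_n(0)=0$. Suppose that, for some $q>1$ and every $t>0$,
\begin{equation}\label{e:kolm}
E\bigl(W_n(j)-W_n(j')\bigr)^2\le C_t\bigl(|j-j'|/k_n\bigr)^q,\quad|j|,|j'|\le tk_n .
\end{equation}
Then the processes $W_n([k_n\cdot])$ are tight in $D(\bbr)$, and their limit points are continuous. This is Kolmogorov's criterion (\cite{Billingsley}, Theorem 12.3) applied to the linear interpolations.

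\bigskip

Finally, we record two properties of $\tau$. The process $x(t)=\sqrt2B_H(t)-t^{2H}$ is continuous, starts at $0$ and tends to $-\infty$, so $0<\tau<\infty$ a.s. For a fixed path, the monotone functions $a\mapsto\inf\{t\ge0:x(t)\le-a\}$ and $a\mapsto\inf\{t\ge0:x(t)<-a\}$ agree outside a countable set. Since $T_0$ is independent of $x$ and has a density, they agree a.s.\ at $a=T_0$. Hence the first passage time below zero is a.s.\ continuous at $T_0+x$ with respect to locally uniform convergence. Moreover, by Markov's inequality,
\begin{equation}\label{e:tautail}
P(\tau\ge t)\le P\bigl(T_0+x(t)\ge0\bigr)\le Ee^{(T_0+x(t))/2}=2\exp\bigl(-t^{2H}/4\bigr).
\end{equation}

\end{document}
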